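# Weak well-posedness for divergence-free drifts in $BMO^{-1}$ and beyond: the $\log\log$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dX_t=b(t,X_t)\,dt+\sqrt2\,dW_t$ with a divergence-free distributional drift. We prove existence and uniqueness in law of energy solutions, from every initial law, when $\|b(t)\|_{BMO^{-1}}\le M+\varepsilon_d\log\log(e+1/t)$ with $M$ arbitrary. This class contains $L^\infty_tBMO^{-1}$ and some supercritical drifts. Uniqueness fails if $\varepsilon_d$ is replaced by a large constant. The result follows from a general theorem for exponentially integrable stream matrices, with a Wiener-type test at the starting point. We also determine exactly which corrections of the Hölder–Besov space $\mathbf C^{-1}$ give well-posedness, and show that uniqueness fails among all weak solutions.

## 1. Introduction

Fix $d\ge2$ and $T>0$, and consider
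$$dX_t=b(t,X_t)\,dt+\sqrt2\,dW_t,\qquad X_0\sim\mu,\qquad \operatorname{div}b=0.\tag{1.1}$$
Let $\phi\in C_c^\infty(\mathbb R^d)$ be a probability density and $\phi_n=n^d\phi(n\,\cdot)$. A *weak solution* consists of an $(\mathcal F_t)$-Brownian motion $W$ and a continuous adapted process $X$ with $X_0\sim\mu$ such that, for each $t\le T$,
$$\int_0^t(b*\phi_n)(s,X_s)\,ds\longrightarrow X_t-X_0-\sqrt2W_t\quad\text{in probability}.\tag{1.2}$$
Every solution constructed below satisfies (1.2) in $L^2(\Omega)$, as required in [CHZ, HZ].

For an antisymmetric matrix field $a$, called a *stream matrix*, put $(\operatorname{div}a)_i=\sum_j\partial_ja_{ji}$. Then $\operatorname{div}a\cdot\nabla u=\operatorname{div}(a\nabla u)$. For positive weights $w=(w_j)_{j\ge0}$, let $\mathcal C_w$ be the set of divergence-free $b$ with
$$\sup_{t,j}\,w_j2^{-j}\|\mathcal R_jb(t)\|_\infty<\infty,$$
where $\mathcal R_j$ are the Littlewood–Paley blocks of [CHZ].

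### 1.1 Known results

* Chen, Hao and Zhang [CHZ] treat $b\in\mathcal C_w$ with
$$w_j\asymp j\,\log j\cdots\log_mj\,(\log_{m+1}j)^{1+\varepsilon}\log_{m+2}j,$$
where $\log_k$ is the iterated logarithm. They prove existence for every $\mu$, uniqueness among solutions satisfying Krylov estimates, and Gaussian bounds. Their argument uses $\sum_j w_j^{-1}<\infty$.
* For $b=\operatorname{div}a$, heat kernels with Gaussian bounds were constructed by Osada [O] for bounded $a$, and by Qian and Xi [QX] for $a\in L^\infty_tBMO$. See also [SSSZ, FZ].
* Kinzebulatov and Vafadar [KV] solve the SDE from every point for time-independent $BMO^{-1}$ drifts plus form-bounded drifts. They prove uniqueness among limits of approximations. They state that they do not establish conditional uniqueness when the distributional part is nonzero.
* Hao and Zhang [HZ] treat $b\in L^q_tH^{-1}_p$ with $d/p+2/q<1$. They prove tightness of the approximations for every $\mu$, and existence when $\mu$ has an $L^2$ density. For such $\mu$ they prove convergence of the approximations in a class containing $L^\infty_tB^{-1}_{\infty,2}+L^2_{t,x}$.
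* Gräfner and Perkowski [GP] prove uniqueness of energy solutions for absolutely continuous $\mu$. They allow bounded $a$, or $b\in L^2_{t,x}$, or time-independent $a$ that is locally bounded off a small singular set.

### 1.2 New results

Our uniqueness class is a version of the energy solutions of [GP] in which nothing is required at time zero.

**Definition.** A weak solution is an *energy solution* if there is $m_0>2$ such that, for every $\epsilon\in(0,T)$ and $m\in[2,m_0]$, there is a constant $C$ with the following properties.

* **(K0)** For $t\in[\epsilon,T]$, the law of $X_t$ has a density bounded by $C$.
* **(K1)** For $\epsilon\le s<t\le T$ and $F\in C_c^\infty(\mathbb R^{1+d};\mathbb R^d)$,
$$\Big\|\int_s^t\operatorname{div}F(r,X_r)\,dr\Big\|_{L^m(\Omega)}\le C\|F\|_{L^2(s,t;L^m(\mathbb R^d))}.$$

Coefficients are extended by zero outside $[0,T]$. A superscript $n$ denotes space-time mollification, and $X^n$ solves (1.1) with drift $b^n$.

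**Theorem A.** *There is $\varepsilon_d>0$, depending only on $d$, with the following property. Let $b=\operatorname{div}a+c$, where $c$ is bounded and divergence-free, $a$ is measurable and antisymmetric, and for some $M<\infty$*
$$\|a(t)\|_{BMO}\le M+\varepsilon_d\log\log(e+1/t),\qquad 0<t\le T.\tag{1.3}$$
*Then, for every probability measure $\mu$, equation (1.1) has an energy solution. It is unique in law, and $X^n$ converges to it in law.*

*If $\|a(t)\|_{BMO}\le M$ and $\mu=\delta_x$, the density of $X_t$ satisfies*
$$C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le\rho_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}\quad\text{for a.e. }y,\tag{1.4}$$
*with $C=C(d,T,M,\|c\|_\infty)$.*

The general result uses two hypotheses. Write
$$[F]=\Big(\int\sup_z\|F(t)\|_{L^p(B_1(z))}^q\,dt\Big)^{1/q}.$$

* **(H1)** $b=\operatorname{div}a+c$, with $a$ antisymmetric, $[a]<\infty$, $c\in L^q_tL^\infty_x$ and $\operatorname{div}c=0$. Here $p,q\in(2,\infty)$ and $2\sigma:=1-d/p-2/q>0$.
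* **(H2)** There is a possibly different decomposition $b=\operatorname{div}a'+c'$ on $(0,T)\times\mathbb R^d$, with $c'\in L^2_{\rm loc}$ and $a'$ antisymmetric, such that
$$\liminf_{m\to\infty}m^{-1}\|a'\|_{L^m(K)}<\infty\quad\text{for each compact }K\subset(0,T)\times\mathbb R^d.$$

The condition on $a'$ holds if $e^{\gamma|a'|}\in L^1(K)$ for some $\gamma=\gamma(K)>0$. Next put
$$\mathcal O(x;\tau,r)=\Big(\frac1\tau\int_0^\tau\Big(r^{-d}\int_{B_r(x)}|a(t,y)-\bar a(t)|^p\,dy\Big)^{q/p}dt\Big)^{1/q},$$
where $\bar a(t)$ is the mean of $a(t)$ over $B_r(x)$. Define the local Péclet numbers
$$\Lambda_j(x)=\min\{\Lambda\in\{1,2,\dots\}:\ \mathcal O(x;16^{-j},\sqrt\Lambda\,4^{-j})\le\Lambda\},\qquad\min\emptyset=\infty.$$

**Theorem B.** *Assume (H1).*

1. *For every $\mu$, the sequence $(X^n,W)$ is tight and each limit point is an energy solution.*
2. *There is $C_*=C_*(d,p,q)$ such that, if (H2) holds and*
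$$\sum_{j\ge1}e^{-C_*\Lambda_j(x)}=\infty\quad\text{for }\mu\text{-a.e. }x,\tag{1.5}$$
*then the energy solution is unique in law.*

If $r/4<\sqrt\Lambda\,4^{-j}\le r$, then $\mathcal O(x;16^{-j},\sqrt\Lambda\,4^{-j})\le C\Lambda^{1/q}\mathcal O(x;r^2,r)$. So the series in (1.5) diverges whenever $\liminf_{r\to0}\mathcal O(x;r^2,r)<\infty$. A critical bound at the starting point, along a single sequence of scales, is therefore enough for (1.5).

**Theorem C (sharpness).**

1. *If $\sum_jw_j^{-2}<\infty$, then Theorem A, including (1.4), applies to every $b\in\mathcal C_w$. If $\sum_jw_j^{-2}=\infty$, there is a time-independent $b\in\mathcal C_w$ for which (1.1) has no weak solution, for any $\mu$.*
2. *There is an antisymmetric $a$, smooth for $t>0$, with $\|a(t)\|_\infty\le M+C_d\log\log(e+1/t)$, such that $b=\operatorname{div}a$ admits two energy solutions from the origin with different laws.*
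3. *Let $\phi$ be even. There is a time-independent divergence-free $b\in\bigcap_{\delta>0}\mathbf C^{-\delta}$ with a weak solution from the origin satisfying $\sup_t|X_t|\le1$ a.s. By (1.4), its law differs from that of the energy solution.*

Thus the weight of [CHZ] can be replaced by its square root, and square summability of $1/w_j$ is the exact condition. The rate in (1.3) is optimal up to the constant, which we do not determine. Part 3 shows that some restriction on the solution is necessary, both here and in [CHZ].

For the drifts of [CHZ], their Krylov class and ours select the same law. Indeed, their solution is a limit of diffusions with smooth divergence-free drifts, so it satisfies (K0) and (K1) by Lemma 2.1 below. We do not treat the non-divergence-free perturbations allowed in [GP, KV].

**Sources of the methods.** Theorem B(1) is a modest extension of [HZ]. Its proof combines Nash's bound [N] with the forward–backward martingale argument of [LZ], used as in [GP]. The main new work is uniqueness, which has three steps.

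* Section 3 proves an Itô formula at the borderline where the drift term has only the time regularity of Brownian motion.
* Section 4 proves a parabolic counterpart of the elliptic uniqueness theorems of Zhikov [Z] and Surnachev [S]. The use of singular integrals at exponents close to $2$ comes from the theory of Jacobians and Beltrami equations [IS, AIM].
* Section 5 proves an oscillation estimate that is exponential in the Péclet number. It uses Nash's logarithmic estimate and Moser's iteration. Compare the dependence on ellipticity in [M2].

## 2. Existence

Write $I_{s,t}(F)=\int_s^t\operatorname{div}F(r,X_r)\,dr$ and $I^*_{s,t}(F)=\sup_{s\le t'\le t}|I_{s,t'}(F)|$. For matrices, $I$ acts column by column.

**Lemma 2.1.** *Let $X$ solve the SDE from time $s_0$, with any initial law and a divergence-free drift $\beta\in C_b^\infty$. For $s_0<s<t$, $2\le m<\infty$ and $F\in C_c^\infty$, the density $\rho_s$ of $X_s$ and the functional $I^*$ satisfy*
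$$\|\rho_s\|_\infty\le C(s-s_0)^{-d/2},\tag{2.1}$$
$$\|I^*_{s,t}(F)\|_{L^m(\Omega)}\le C(s-s_0)^{-d/(2m)}\|F\|_{L^2(s,t;L^m)},\tag{2.2}$$
$$\|I^*_{s_0,t}(F)\|_{L^p(\Omega)}\le C(t-s_0)^\sigma\|F\|_{L^q(s_0,t;L^p)}.\tag{2.3}$$
*The constants do not depend on $\beta$ or on the initial law.*

*Proof.* Estimate (2.1) is Nash's bound. The drift drops out of the $L^2$ energy identity for both the forward and the backward equation. Nash's inequality then gives the $L^1\to L^2$ and $L^2\to L^\infty$ bounds.

Let $\mathbf P$ be the $\sigma$-finite law on $[s,t]$ of the diffusion started from Lebesgue measure. Since $\operatorname{div}\beta=0$, the reversed process $X_{t-r}$ is, under $\mathbf P$, the diffusion with drift $-\beta(t-r,\cdot)$ started from Lebesgue measure.

Put $g=\Delta^{-1}\operatorname{div}F$ and add the Itô formulas for $g$ in the two time directions. The terms $\partial_rg$ and $\beta\cdot\nabla g$ cancel, leaving
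$$2I_{s,t'}(F)=-M_{t'}-(\hat M_{t-s}-\hat M_{t-t'}).$$
Here $M$ and $\hat M$ are forward and backward martingales, each with total bracket $2\int_s^t|\nabla g(r,X_r)|^2dr$. Apply the Burkholder–Davis–Gundy inequality for each starting point and integrate over that point. Minkowski's inequality and the Calderón–Zygmund estimate give
$$\|I^*_{s,t}(F)\|_{L^m(\mathbf P)}\le C\|\nabla g\|_{L^2(s,t;L^m)}\le C\|F\|_{L^2(s,t;L^m)}.$$
The law of $X$ on $[s,t]$ is at most $\|\rho_s\|_\infty\mathbf P$, so (2.2) follows.

On $[s_0+h,s_0+2h]$, estimate (2.2) with $m=p$ gives the bound $Ch^\sigma\|F\|_{L^qL^p}$. Summing over $h=2^{-k}(t-s_0)$, $k\ge1$, proves (2.3). ∎

**Proof of Theorem B(1).** The drifts $b^n$ are divergence-free and lie in $C_b^\infty$. Also $[a^n]\le[a]$ and $\|c^n\|_{L^qL^\infty}\le\|c\|_{L^qL^\infty}$.

Start $X^n$ at any time $s$ and any point. Let $\tau_0=s$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|X^n-X^n_{\tau_k}|=1$. Fix $\chi\in C_c^\infty$ equal to $1$ on $B_2$. On $[\tau_k,\tau_{k+1}]$ we may replace $a^n$ by $\chi(\cdot-X^n_{\tau_k})a^n$ in the equation.

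By (2.3) and the strong Markov property, there is $h_0>0$, independent of $n$ and $k$, with $\mathbb P(\tau_{k+1}-\tau_k\le h_0\mid\mathcal F_{\tau_k})\le1/2$. Hence
$$\mathbb P(\tau_k<s+T)\le e^T\Big(\frac{1+e^{-h_0}}2\Big)^k.$$
For smooth $F$ we have
$$I^*_{s,t}(F)\le\sum_k\mathbf 1_{\{\tau_k<t\}}\,I^*_{\tau_k,t}\big(\chi(\cdot-X^n_{\tau_k})F\big).$$
Applying (2.3) conditionally on each $\mathcal F_{\tau_k}$, we obtain, uniformly in $n$,
$$\|I^*_{s,t}(F)\|_{L^p(\Omega)}\le C(t-s)^\sigma[F],\qquad t-s\le T.\tag{2.4}$$

Take $F=a^n$. Then $\sup_t|X^n_t-X^n_0|$ is bounded in $L^p$, and $\|X^n_{\tau+h}-X^n_\tau\|_{L^p}\le Ch^\sigma$ for bounded stopping times $\tau$ and $h\le T$. Aldous's criterion gives tightness.

Let $(X,W)$ be a limit point. Then $W$ is a Brownian motion in the filtration generated by $(X,W)$. Estimates (2.1), (2.2) and (2.4) pass to the limit by lower semicontinuity, so (K0) and (K1) hold. By mollification in time, (2.4) for $X$ also applies to $F=a^k-a*\phi_k$.

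It remains to prove (1.2). Let $\pi_R$ be the supremum of $\mathbb P(\sup_t|Y_t|\ge R)$ over $Y\in\{X,X^1,X^2,\dots\}$, so that $\pi_R\to0$. Along each of these processes, (2.4) and Hölder's inequality give
$$\|I^*_{0,T}(F)\|_{L^2(\Omega)}\le C[\chi(\cdot/R)F]+C[F]\,\pi_R^{1/2-1/p}.$$
For $f$ in a bounded subset of $L^q_tL^\infty_x$, the integral $\int_0^T|f(r,Y_r)|\,dr$ is uniformly bounded. By (2.1), its expectation is at most
$$C\epsilon^{1/2}+C\epsilon^{-d/2}\|f\|_{L^1((0,T)\times B_R)}+C\pi_R\qquad\text{for every }\epsilon>0.$$

Both kinds of mollification converge to $a$ in $L^q_tL^p(B_R)$ and to $c$ in $L^1_{\rm loc}$, with the global norms bounded. The last two estimates therefore give
$$\lim_k\limsup_n\Big\|\sup_t\Big|\int_0^t(b^n-b^k)(r,X^n_r)\,dr\Big|\Big\|_{L^2}=0,$$
$$\lim_k\Big\|\sup_t\Big|\int_0^t(b^k-b*\phi_k)(r,X_r)\,dr\Big|\Big\|_{L^2}=0.$$
The first integral equals $X^n_t-X^n_0-\sqrt2W_t-\int_0^tb^k(r,X^n_r)\,dr$, which is a continuous functional of $(X^n,W)$. Let $n\to\infty$ along the subsequence, and then let $k\to\infty$. This proves (1.2) in $L^2(\Omega;C[0,T])$, for every choice of $\phi$. ∎

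## 3. Energy solutions satisfy the Fokker–Planck equation

For $s\in(0,T)$, let $\mathcal E_s$ be the vector space of bounded maps $\rho:[s,T]\to L^1\cap L^\infty$ such that $\nabla\rho\in L^2((s,T)\times\mathbb R^d)$ and
$$\int(\rho_t-\rho_s)\varphi=\int_s^t\!\!\int\big(-(\nabla\varphi+a\nabla\varphi)\cdot\nabla\rho+\rho\,c\cdot\nabla\varphi\big)\tag{3.1}$$
for all $t\in[s,T]$ and $\varphi\in C_c^\infty(\mathbb R^d)$.

**Proposition 3.1.** *Assume (H1). Let $X$ be an energy solution, let $s\in(0,T)$, and let $\xi$ be bounded and $\mathcal F_s$-measurable. Then the densities $\rho_t$ of the measures $\mathbb E[\xi;X_t\in\cdot\,]$ form an element of $\mathcal E_s$.*

*Proof.* For $s\le u<v\le T$, condition (K1) extends $I_{u,v}$ to a bounded map $L^2((u,v)\times\mathbb R^d)\to L^2(\Omega)$. If $F\in L^2$ has compact support and $\operatorname{div}F\in L^1$, then $I_{u,v}(F)$ is still the ordinary integral. This follows from mollification and (K0).

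*Step 1: localization.* Let $\varphi\in C_c^\infty(B_R)$. Take $\chi\in C_c^\infty$ equal to $1$ on $B_{R+3}$, and put $m=\min(m_0,p)>2$. Define
$$Z_t=I_{s,t}(\chi a)+\int_s^tc(r,X_r)\,dr+\sqrt2(W_t-W_s),\qquad\omega(u,v)=\int_u^v\big(1+\|\chi a(r)\|_m^2\big)dr.$$
By (K1), $\|Z_v-Z_u\|_{L^m}\le C\omega(u,v)^{1/2}$. Apply Kolmogorov's criterion in the time variable $\omega(s,\cdot)$. It gives a continuous version of $Z$ with
$$\|\operatorname{osc}_{[u,v]}Z\|_{L^m}\le C\omega(u,v)^{1/2}.$$

For large $n$ we have $b*\phi_n=\operatorname{div}((\chi a)*\phi_n)+c*\phi_n$ on $B_{R+2}$. By (1.2), (K0) and (K1), almost surely $X$ and $Z$ have the same increments on every interval during which $X$ stays in $B_{R+2}$. This holds first for rational endpoints, and then for all endpoints by continuity.

Let $g\in C_c^\infty(B_R)$. If $\operatorname{osc}_{[u,v]}Z<1$ and $X$ visits $B_R$ during $[u,v]$, then $X$ stays in $B_{R+1}$ throughout $[u,v]$. It follows that in all cases $D:=\operatorname{osc}_{[u,v]}g(X)\le C_g\operatorname{osc}_{[u,v]}Z$. Thus
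$$\|D\|_{L^m}\le C\omega(u,v)^{1/2}.\tag{3.2}$$

*Step 2: a commutator estimate.* We claim that
$$\mathbb E\big|g(X_u)I_{u,v}(G)-I_{u,v}(gG)\big|\le C\omega(u,v)^{1/2}\|G\|_{L^2((u,v)\times\mathbb R^d)}.\tag{3.3}$$
By density we may take $G\in C_c^\infty$. Choose $\beta\in C_c^\infty(\mathbb R)$ with $\beta(y)=y$ for $|y|\le2$. For $r>0$ put
$$Y_r=|I_{u,v}(G)|+\Big(\sum_{k\in\mathbb Z}\big|I_{u,v}\big(\beta(g/r-k)\,G\big)\big|^2\Big)^{1/2}.$$
The function $\sum_k\beta(\cdot-k)^2$ is bounded. So (K1) with exponent $2$ gives $\|Y_r\|_{L^2(\Omega)}\le C\|G\|_{L^2((u,v)\times\mathbb R^d)}$, uniformly in $r$.

On the event $\{D\le r\}$, choose $k$ with $|g(X_u)-kr|\le r/2$. Then $g-kr=r\beta(g/r-k)$ in a neighbourhood of the path $X([u,v])$. Hence the random variable in (3.3) is at most $rY_r$ on this event.

Take $r_l=2^l\omega(u,v)^{1/2}$. Split $\Omega$ into $\{D\le r_0\}$ and the events $\{r_{l-1}<D\le r_l\}$, $l\ge1$. By (3.2), the $l$-th event has probability at most $C2^{-lm}$. By Cauchy–Schwarz, the left side of (3.3) is at most
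$$C\omega(u,v)^{1/2}\|G\|_{L^2((u,v)\times\mathbb R^d)}\sum_{l\ge0}2^{l(1-m/2)}.$$
The series converges because $m>2$, which proves (3.3).

*Step 3: Itô's formula.* Take partitions $(t_k)$ of $[s,t]$ with mesh tending to zero. For $G\in L^2$ we have, in $L^1(\Omega)$,
$$\sum_kg(X_{t_k})I_{t_k,t_{k+1}}(G)\to I_{s,t}(gG)-\int_s^t(\nabla g\cdot G)(r,X_r)\,dr,\qquad\sum_k|I_{t_k,t_{k+1}}(G)|^2\to0.\tag{3.4}$$
Both limits are elementary for $G\in C_c^\infty$. By (3.3), Cauchy–Schwarz and (K1), the first sum is bounded in $L^1(\Omega)$ by $C\|G\|_2$, uniformly in the partition. Its claimed limit obeys the same bound by (K0) and (K1). The second sum has expectation at most $C\|G\|_2^2$. So (3.4) follows by density.

Expand $\varphi(X_{t_{k+1}})-\varphi(X_{t_k})$ to second order and sum over $k$. By Step 1, increments of $X$ may be replaced by those of $Z$ once the mesh is small. By (3.4), only $\sqrt2W$ contributes to the second-order term.

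For the first-order term, use (3.4) with $g=\partial_i\varphi$ and $G$ the $i$-th column of $\chi a$, and sum over $i$. Since $\sum_{i,j}a_{ji}\partial_i\partial_j\varphi=0$, we obtain
$$\varphi(X_t)-\varphi(X_s)=I_{s,t}(\nabla\varphi+a\nabla\varphi)+\int_s^t(c\cdot\nabla\varphi)(r,X_r)\,dr+\sqrt2\int_s^t\nabla\varphi(X_r)\cdot dW_r.\tag{3.5}$$

Finally, (K0) bounds $\rho$ in $L^1\cap L^\infty$. For $F\in C_c^\infty$ we have $\mathbb E[\xi I_{s,t}(F)]=\int_s^t\!\int\rho\operatorname{div}F$. Hence (K1) gives $\nabla\rho\in L^2$, and
$$\mathbb E[\xi I_{s,t}(F)]=-\int_s^t\!\!\int F\cdot\nabla\rho\qquad\text{for all }F\in L^2.$$
Multiplying (3.5) by $\xi$ and taking expectations gives (3.1). ∎

## 4. Uniqueness for the Fokker–Planck equation

Under (H2) the flux $a'\nabla\rho$ need not lie in $L^2$, so the equation cannot simply be tested with $\rho$. The next two lemmas replace that step. Norms and integrals in them are over space-time, while $\nabla$, div and curl act in space.

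**Lemma 4.1.** *Let $E,H:\mathbb R^{1+d}\to\mathbb R^d$ satisfy $E\in L^{3/2}\cap L^2$, $H\in L^m$ for $3/2\le m<2$, and $H\cdot E\in L^1$. Suppose that*
$$\operatorname{curl}E=0,\qquad\partial_tE=\nabla\operatorname{div}H,\qquad\liminf_{\epsilon\downarrow0}\epsilon\|H\|_{2-\epsilon}=0.$$
*Then $\int H\cdot E=0$.*

*Proof.* For real $\kappa\ne0$, let $S_\kappa$ be the Fourier multiplier with symbol
$$\mathrm{Id}-\frac{2\kappa\,\xi\otimes\xi}{i\tau+\kappa|\xi|^2}.$$
This matrix is the identity on $\xi^\perp$ and multiplies $\xi$ by a number of modulus one. So $S_\kappa$ is unitary on $L^2$.

The operator $S_1$ is bounded on $L^{3/2}$ by maximal regularity for the heat equation. The norm of $S_\kappa$ on $L^{3/2}$ does not depend on $\kappa$, by dilation and reflection of time. Riesz–Thorin interpolation therefore gives, for $m=2-\epsilon\in[3/2,2)$,
$$\|S_\kappa f\|_m^m\le(1+C\epsilon)\|f\|_m^m,\qquad C=C(d).$$

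By Hausdorff–Young, $\hat E$ and $\hat H$ are functions. The hypotheses say that $\hat E$ is parallel to $\xi$ and that $i\tau\hat E=-\xi(\xi\cdot\hat H)$. Therefore $S_\kappa(H-\kappa E)=H+\kappa E$. Writing $A_\pm=|H\pm\kappa E|$, we get
$$\int(A_+^m-A_-^m)\le C\epsilon\int\big(|H|^m+|\kappa|^m|E|^m\big).\tag{4.1}$$

Let $A=\max(A_+,A_-)$. For $0\le y<1$, the ratio $(1-y^m)/(1-y^2)$ lies in $[m/2,1]$. Since $A_+^2-A_-^2=4\kappa H\cdot E$, on the set $\{E\ne0\}$ we have
$$A_+^m-A_-^m=4\kappa\,\lambda A^{-\epsilon}H\cdot E,\qquad m/2\le\lambda\le1.$$
Fix $\delta>0$ and take $\kappa=\pm\delta/\epsilon$ with $\epsilon\le\delta$. Dividing (4.1) by $4|\kappa|$ gives
$$\pm\int_{\{E\neq0\}}\lambda A^{-\epsilon}H\cdot E\le C\delta^{-1}\epsilon^2\|H\|_m^m+C\delta\|E\|_m^m.$$

We have $|E|\le A\le|H|+\delta|E|/\epsilon$. So the integrand tends pointwise to $H\cdot E$ as $\epsilon\to0$. It is dominated by $|H\cdot E|+|H||E|^{1/2}$, which is integrable.

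Let $\epsilon\to0$ along a sequence with $\epsilon\|H\|_{2-\epsilon}\to0$. We obtain $|\int H\cdot E|\le C\delta\|E\|_2^2$. Since $\delta$ is arbitrary, the lemma follows. ∎

**Lemma 4.2 (chain rule).** *On an open subset of $\mathbb R^{1+d}$, let $u\in L^\infty_{\rm loc}$, $\nabla u\in L^2_{\rm loc}$ and $\partial_tu=\operatorname{div}J$. Suppose that $J\cdot\nabla u\in L^1_{\rm loc}$ and that $\liminf_{\epsilon\downarrow0}\epsilon\|J\|_{L^{2-\epsilon}(K)}=0$ for each compact $K$. Then*
$$\partial_t(u^2/2)=\operatorname{div}(uJ)-J\cdot\nabla u.$$

*Proof.* For a test function $\eta$ put
$$v=\eta u,\qquad G=\eta J,\qquad f=u\,\partial_t\eta-J\cdot\nabla\eta.$$
Then $\partial_tv=\operatorname{div}G+f$. Moreover $G,f\in L^m$ for $1\le m<2$, and $G\cdot\nabla v\in L^1$. The asserted identity, tested against $\eta^2$, is exactly
$$\int G\cdot\nabla v=\int fv.\tag{4.2}$$
By polarization in $\eta$, it suffices to prove (4.2).

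Let $\Gamma$ be the heat kernel and $V=\nabla\Gamma*f$, the convolution being in space-time. The kernel $\mathbf 1_{\{t<1\}}\nabla\Gamma$ lies in $L^r$ for $1\le r<\frac{d+2}{d+1}$. The kernel $\mathbf 1_{\{t\ge1\}}\nabla\Gamma$ lies in $L^r$ for $r>\frac{d+2}{d+1}$. Young's inequality gives $V\in L^{3/2}\cap L^{2+\delta}$ for some $\delta>0$.

The fields $E=\nabla v-V$ and $H=G-V$ then satisfy the hypotheses of Lemma 4.1. Hence
$$\int G\cdot\nabla v=\int\big(G\cdot V+V\cdot\nabla v-|V|^2\big).\tag{4.3}$$
The same identity holds for the mollifications $v^n,G^n,V^n$. For these, classical integration by parts shows that the left side equals $\int f^nv^n$.

As $n\to\infty$, $\int f^nv^n\to\int fv$. The right side for the mollifications converges to the right side of (4.3), because $V\in L^{2+\delta}$ and $G$ lies in the dual space. This proves (4.2). ∎

**Proposition 4.3.** *Assume (H1) and (H2). If $u\in\mathcal E_s$ and $u_s=0$, then $u=0$.*

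*Proof.* For every $w$ with $w,\nabla w\in L^2_{\rm loc}$,
$$\operatorname{div}(a\nabla w+cw)=\operatorname{div}(a'\nabla w+c'w).\tag{4.4}$$
Indeed, both sides equal $b\cdot\nabla w$ for smooth $w$, and all four coefficients lie in $L^2_{\rm loc}$.

Extend $u$ by zero to $0<t<s$. By (3.1) and (4.4), $\partial_tu=\operatorname{div}J$ on $(0,T)\times\mathbb R^d$, where $J=\nabla u-a'\nabla u-c'u$. By antisymmetry,
$$J\cdot\nabla u=|\nabla u|^2-u\,c'\cdot\nabla u\in L^1_{\rm loc}.$$

Given a compact set $K$, choose $m_k\to\infty$ with $\|a'\|_{L^{m_k}(K)}\le Cm_k$, and put $\epsilon_k=4/(m_k+2)$. Hölder's inequality gives
$$\epsilon_k\|a'F\|_{L^{2-\epsilon_k}(K)}\le4C\|F\|_{L^2(K)}.$$
The left side tends to zero for bounded $F$. By density it tends to zero for all $F\in L^2(K)$, in particular for $F=\nabla u$.

So Lemma 4.2 applies. Using $\operatorname{div}c'=0$ and (4.4), we find that $w=u^2/2$ satisfies
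$$\partial_tw=\Delta w-\operatorname{div}(a\nabla w+cw)-|\nabla u|^2.$$

Test this with $\zeta(x/R)$, where $0\le\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$ and $R\ge1$. For a.e. $t$,
$$\int_{B_R}w(t)\le\frac CR+\frac CR\,\|a\|_{L^2_tL^p(B_{2R})}\,\|u\|_{L^\infty_tL^{2p/(p-2)}}\,\|\nabla u\|_{L^2}\le CR^{d/p-1}.$$
Since $p>d$, letting $R\to\infty$ gives $u_t=0$ for a.e. $t$. By (3.1), this holds for all $t$. ∎

## 5. An oscillation estimate at large Péclet number

Write $Q_R=[0,R]\times B_R$.

**Proposition 5.1.** *Let $p,q$ be as in (H1) and let $\Lambda\ge1$. Let $a,c,v$ be smooth on $\overline{Q_1}$, with $a$ antisymmetric and $\big\||a|+|c|\big\|_{L^q(0,1;L^p(B_1))}\le3$. If*
$$\partial_tv+\Lambda^{-1}\Delta v+\operatorname{div}(a\nabla v)+c\cdot\nabla v=0,$$
*then*
$$\operatorname{osc}_{Q_{1/4}}v\le(1-e^{-C_0\Lambda})\operatorname{osc}_{Q_1}v,\qquad C_0=C_0(d,p,q).$$

*Proof.* We may assume $\inf v=0$ and $\sup v=1$. Replacing $v$ by $1-v$ if necessary, we may also assume that $v\ge1/2$ on at least half of $[1/2,1]\times B_{1/2}$. It suffices to show that $v\ge e^{-C_0\Lambda}$ on $Q_{1/4}$. By considering $(v+\delta)/(1+\delta)$ and letting $\delta\to0$, it is enough to prove this bound for strictly positive $v\le1$.

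Put $U=1-\Lambda^{-1}\log v\ge1$. Then
$$\partial_tU+\Lambda^{-1}\Delta U+\operatorname{div}(a\nabla U)+c\cdot\nabla U=|\nabla U|^2.$$
We bound $U$ on $Q_{1/4}$ independently of $\Lambda$. The coercivity comes from the right side of this equation.

Let $K=1+|a|+|c|$ and $m\ge1$, and let $\eta$ be a cutoff with compact spatial support in $B_1$. Multiply the equation by $m\eta^2U^{m-1}$ and integrate in space. Use $a\nabla U\cdot\nabla U=0$, discard the nonnegative term containing $\Lambda^{-1}m(m-1)$, and apply Young's inequality. This gives
$$\frac d{dt}\int\eta^2U^m\ge\frac m2\int\eta^2U^{m-1}|\nabla U|^2-Cm\int K^2(\eta^2+|\nabla\eta|^2)U^{m-1}-\int|\partial_t\eta^2|\,U^m.\tag{5.1}$$

*Step 1: an integral bound.* Take $m=1$. Let $\eta$ be time-independent, radial and nonincreasing, with $\eta=1$ on $B_{1/2}$. Let $g(t)$ be the mean of $U(t)$ with weight $\eta^2$. By (5.1),
$$g'\ge C^{-1}\int\eta^2|\nabla U|^2-k(t),\qquad k\ge0,\quad\int_0^1k\le C_1.\tag{5.2}$$
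On $A_t=\{y\in B_{1/2}:v(t,y)\ge1/2\}$ we have $U\le2$. The weighted Poincaré inequality $\int\eta^2|U-g|^2\le C\int\eta^2|\nabla U|^2$ (see [M1]) therefore gives
$$\int\eta^2|\nabla U|^2\ge C^{-1}|A_t|\,(g-2)_+^2.$$

Put $h(t)=g(t)+\int_0^tk-C_1-2$. Then $h\le g-2$ and $h'\ge C^{-1}|A_t|h_+^2$. In particular $h$ is nondecreasing. If $h(1/2)>0$, integration gives
$$\frac1{h(1/2)}\ge C^{-1}\int_{1/2}^1|A_t|\,dt\ge C^{-1}\frac{|B_{1/2}|}4.$$
So in all cases $g\le C$ on $[0,1/2]$. Integrating (5.2) now yields
$$\sup_{t\le1/2}\int_{B_{1/2}}U(t)+\int_{Q_{1/2}}|\nabla U|^2\le C.\tag{5.3}$$

*Step 2: iteration.* Define
$$\frac1{p_0}=\frac12-\frac1p,\qquad\frac1{q_0}=\frac12-\frac1q,\qquad\gamma=1+\frac{4\sigma}d>1.$$
Then $d/(\gamma p_0)+2/(\gamma q_0)=d/2$. The Gagliardo–Nirenberg inequality gives, on $Q_{1/2}$,
$$\|f\|_{L^{\gamma q_0}_tL^{\gamma p_0}_x}\le C\big(\|f\|_{L^\infty_tL^2_x}+\|\nabla f\|_{L^2}\big).\tag{5.4}$$
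Let $\|\cdot\|_{(R)}$ denote the $L^{q_0}_tL^{p_0}_x$ norm on $Q_R$. Since $U\ge1$, (5.3) and (5.4) give $\|U^{1/2}\|_{(1/2)}\le C$.

Let $1/4\le R'<R\le1/2$. Choose $\eta$ equal to $1$ on $Q_{R'}$ and vanishing where $t\ge R$ or $|y|\ge R$, with first derivatives bounded by $C/(R-R')$. Put $f=U^{m/2}$. Since $U\ge1$, we have $U^{m-1}\le f^2$ and $|\nabla f|^2\le\frac{m^2}4U^{m-1}|\nabla U|^2$. Integrating (5.1) from $t$ to $R$ and using Hölder's inequality, we get
$$\|\eta f\|_{L^\infty_tL^2_x}+\|\nabla(\eta f)\|_{L^2}\le\frac{Cm}{R-R'}\|Kf\|_{L^2(Q_R)}\le\frac{Cm}{R-R'}\|f\|_{(R)}.$$
By (5.4), $\|f^\gamma\|_{(R')}^{1/\gamma}\le Cm(R-R')^{-1}\|f\|_{(R)}$.

Take $m=\gamma^l$ and $R_l=(1+2^{-l})/4$, and set $\Phi_l=\|U^{\gamma^l/2}\|_{(R_l)}^{1/\gamma^l}$. Then
$$\Phi_{l+1}\le\big(C(2\gamma)^l\big)^{1/\gamma^l}\Phi_l.$$
The product of these factors converges, so $\sup_{Q_{1/4}}U^{1/2}\le C\Phi_0\le C$. Thus $v\ge e^{-C_0\Lambda}$ on $Q_{1/4}$. ∎

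## 6. Uniqueness and Gaussian bounds

**Proof of Theorem B(2).** Put $C_*=C_0+1$. Fix $t\in(0,T]$ and $\varphi\in C_c^\infty$, and let
$$v_n(s,y)=\mathbb E[\varphi(X^n_t)\mid X^n_s=y].$$
This is a smooth solution of the backward equation, bounded by $\|\varphi\|_\infty$. Let $X$ be any energy solution with initial law $\mu$.

*Step 1: positive times.* Fix $s\in(0,t)$. Let $\rho$ be the density of $X$. Let $\rho^n$ be the density of the diffusion with drift $b^n$ started at time $s$ from $\rho_s$. Then $\rho^n$ is bounded in $L^1\cap L^\infty$, and $2\|\nabla\rho^n\|_{L^2}^2\le\|\rho_s\|_2^2$.

By the equation, the pairings of $\rho^n$ with test functions are equicontinuous in time. Since $a^n\to a$ and $c^n\to c$ in $L^2_{\rm loc}$, every weak limit point belongs to $\mathcal E_s$ and has initial value $\rho_s$. By Propositions 3.1 and 4.3, it equals $\rho$. Therefore
$$\mathbb E\varphi(X_t)=\lim_n\mathbb E\,v_n(s,X_s),\qquad0<s<t.\tag{6.1}$$

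*Step 2: the starting point.* Suppose that the series in (1.5) diverges at $x$. We claim that
$$\Theta:=\lim_{\delta\downarrow0}\limsup_n\ \operatorname{osc}_{[0,\delta]\times B_\delta(x)}v_n=0.\tag{6.2}$$
Fix an integer $\Lambda\ge1$. Put $\tau_j=16^{-j}$, $r_j=\sqrt\Lambda\,4^{-j}$ and $D_j=[0,\tau_j]\times B_{r_j}(x)$. Rescale $D_j$ to $Q_1$. The equation for $v_n$ becomes that of Proposition 5.1, with coefficients
$$(a^n-\bar a^n(\cdot))/\Lambda\qquad\text{and}\qquad\sqrt{\tau_j/\Lambda}\;c^n.$$
Here $\bar a^n$ is the spatial mean over $B_{r_j}(x)$, and subtracting it does not change the drift.

The rescaled norm of the second coefficient is at most $C\tau_j^{1/2-1/q}$. Choose $j_0$, independent of $\Lambda$ and $n$, such that this is at most $1$ and $\tau_j<t$ for all $j\ge j_0$. If $\Lambda_j(x)=\Lambda$, the rescaled norm of the first coefficient is at most $2$ for large $n$. For such $j\ge j_0$ and large $n$, Proposition 5.1 gives
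$$\operatorname{osc}_{D_{j+1}}v_n\le(1-e^{-C_0\Lambda})\operatorname{osc}_{D_j}v_n.$$

Let $N(\Lambda)=\#\{j\ge j_0:\Lambda_j(x)=\Lambda\}$. The cylinders $D_j$ are nested, so
$$\Theta\le2\|\varphi\|_\infty\exp\big(-N(\Lambda)e^{-C_0\Lambda}\big).$$
If $\Theta>0$, then $N(\Lambda)\le Ce^{C_0\Lambda}$ for all $\Lambda$. This gives $\sum_{j\ge j_0}e^{-C_*\Lambda_j(x)}\le C\sum_\Lambda e^{-\Lambda}<\infty$, a contradiction. So (6.2) holds.

*Step 3: conclusion.* By (6.1) and the reverse Fatou lemma,
$$\limsup_n\Big|\mathbb E\varphi(X_t)-\int v_n(0,x)\,\mu(dx)\Big|\le\mathbb E\limsup_n|v_n(s,X_s)-v_n(0,X_0)|.$$
As $s\downarrow0$, the right side tends to zero by (6.2), path continuity and bounded convergence. Hence all energy solutions with initial law $\mu$ have the same one-time marginals.

Suppose that two of them have the same joint law at times $0<t_1<\dots<t_k<T$. Apply Proposition 3.1 to each, with $s=t_k$ and $\xi=\prod_if_i(X_{t_i})$ for bounded measurable $f_i$. The two resulting elements of $\mathcal E_{t_k}$ agree at time $t_k$. By Proposition 4.3 they agree at all later times. By induction and path continuity, the two laws coincide. ∎

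**Proof of Theorem A.** Replace $a$ by $\tilde a=a-a*\phi$, and $c$ by $\tilde c=c+\operatorname{div}(a*\phi)$. This does not change $b$. We have $\|\tilde a(t)\|_{BMO}\le2\|a(t)\|_{BMO}$. The John–Nirenberg inequality and $\int\nabla\phi=0$ give, for $m\ge1$,
$$\sup_z\|\tilde a(t)\|_{L^m(B_1(z))}\le Cm\|a(t)\|_{BMO},\qquad\|\nabla(a*\phi)(t)\|_\infty\le C\|a(t)\|_{BMO}.$$
So (H1) holds with $p=q=d+3$, and (H2) holds with $a'=\tilde a$.

Write $L(t)=\log\log(e+1/t)$. For $0<s\le1$ we have $L(\tau s)\le L(\tau)+\log(1+\log(1/s))$. By (1.3) and John–Nirenberg, for all $x$ and $r$,
$$\mathcal O(x;\tau,r)\le C_d\big(M+\varepsilon_d+\varepsilon_dL(\tau)\big).$$
Hence $\Lambda_j(x)\le C+C_d\varepsilon_d\log j$. If $C_*C_d\varepsilon_d\le1$, the series in (1.5) diverges at every $x$. Theorem B now gives existence, uniqueness and convergence of $X^n$.

Suppose now that $\|a(t)\|_{BMO}\le M$, so that $\tilde c$ is bounded. Let $p_\lambda$ be the density at time $t$ of the diffusion started from $x$ with drift $\operatorname{div}\tilde a^n+\lambda\tilde c^n$. We use the following result [QX, Theorem 2.1].

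> If $\alpha\in C_b^\infty$ is antisymmetric, the fundamental solution of $\partial_t-\operatorname{div}((\mathrm{Id}+\alpha)\nabla)$ satisfies two-sided Gaussian bounds, with a constant depending only on $d$ and $\|\alpha\|_{L^\infty_tBMO}$.

Thus $p_0$ satisfies (1.4) uniformly in $n$. By (2.1), $p_\lambda\le Ct^{-d/2}$ for every $\lambda$.

Along the diffusion with $\lambda=0$, put $N_t=2^{-1/2}\int_0^t\tilde c^n\cdot dW$ and $Z_\lambda=\exp(\lambda N_t-\lambda^2\langle N\rangle_t/2)$. Girsanov's theorem gives $p_\lambda(y)=p_0(y)\,\mathbb E[Z_\lambda\mid X_t=y]$. The bracket $\langle N\rangle_t$ is bounded, so $Z_1\le CZ_2^{1/2}$ and $1\le C(Z_1Z_{-1})^{1/2}$. The conditional Cauchy–Schwarz inequality gives
$$p_1\le C\sqrt{p_0p_2},\qquad p_0\le C\sqrt{p_1p_{-1}}.$$
Hence $C^{-1}t^{d/2}p_0^2\le p_1\le Ct^{-d/4}p_0^{1/2}$. This is (1.4) for $X^n$, uniformly in $n$. These bounds pass to the weak limit as inequalities between measures. ∎

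## 7. Proof of Theorem C

### 7.1 The exact weight

Suppose that $\sum_jw_j^{-2}<\infty$ and $b\in\mathcal C_w$. Put $c=\mathcal R_0b$. For $j\ge1$ put
$$a^{(j)}_{ki}=\Delta^{-1}\mathcal R_j(\partial_kb_i-\partial_ib_k).$$
Then $\operatorname{div}a^{(j)}=\mathcal R_jb$ and $\|a^{(j)}\|_\infty\le C/w_j$. The standard embedding $B^0_{\infty,2}\subset BMO$ shows that $a=\sum_ja^{(j)}$ lies in $L^\infty_tBMO$. So Theorem A applies.

Suppose instead that $\sum_jw_j^{-2}=\infty$. Put $\alpha_j=\min(1,w_j^{-1})$, so that $\sum_j\alpha_j^2=\infty$. Define
$$g(y)=\sum_{j\ge1}\alpha_j2^{-j}\cos(2^jy),\qquad b(x)=-g''(x_1)\,e_2.$$
Then $b\in\mathcal C_w$. We have $b*\phi_n=-g_n''(x_1)e_2$, where $g_n$ is a mollification of $g$ and $|g_n|\le1$. By Parseval's identity and Fatou's lemma, $s_n^2:=\int_0^{2\pi}|g_n'|^2\to\infty$.

The first coordinate of any weak solution is $Y_t=Y_0+\sqrt2W^1_t$. By Itô's formula,
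$$-\int_0^Tg_n''(Y_r)\,dr=g_n(Y_0)-g_n(Y_T)+M^n_T,\qquad M^n_t=\sqrt2\int_0^tg_n'(Y_r)\,dW^1_r.$$
The heat kernel on the circle, integrated over $[0,T]$, is bounded above and below by positive constants. Hence $\mathbb E\langle M^n\rangle_T\asymp s_n^2$, uniformly in the starting point. By the Markov property, $\mathbb E\langle M^n\rangle_T^2\le Cs_n^4$.

The Burkholder–Davis–Gundy and Paley–Zygmund inequalities now give $\mathbb P(|M^n_T|\ge s_n/C)\ge1/C$. So the integrals in (1.2) at time $T$ are not tight, and no weak solution exists. ∎

### 7.2 Nonuniqueness at the $\log\log$ rate

Nonuniqueness is known for divergence-free drifts in supercritical Lebesgue spaces; see [LR] and the references there. The following example is supercritical only by a factor $\log\log(1/t)$.

Choose $\psi\in C_c^\infty(\mathbb R^d)$ with $\psi(y)=\pm y_2$ on $B_{1/2}(\pm e_1)$. Let $\Psi$ be the matrix with $\Psi_{21}=-\Psi_{12}=\psi$ and all other entries zero. Then $\operatorname{div}\Psi=\pm e_1$ on $B_{1/2}(\pm e_1)$.

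Let $h$ be smooth and increasing on $(0,T]$, with $h(t)=5\sqrt{t\log\log(1/t)}$ for small $t$. Put
$$a(t,x)=h(t)h'(t)\,\Psi(x/h(t)),\qquad b(t,x)=h'(t)\,(\operatorname{div}\Psi)(x/h(t)).$$
For small $t$ we have $hh'\le\frac{25}2\log\log(1/t)$, so $a$ has the stated bound.

By the law of the iterated logarithm, the stopping time
$$\tau=\inf\{t>0:\sqrt2|W_t|\ge h(t)/2\}\wedge T$$
is positive almost surely. Both processes
$$X^\pm_t=\pm h(t)e_1+\sqrt2W_t$$
solve the integral equation on $[0,\tau]$. Continue them after $\tau$ as strong solutions, which is possible because $b$ is smooth for $t>0$.

The drift is continuous in $x$, and $\|b(t)\|_\infty\le Ch'(t)$ is integrable. So (1.2) holds in $L^2$ by dominated convergence. Lemma 2.1 with $s_0=\epsilon/2$ gives (K0) and (K1). The first coordinate of $X^+$ is positive for all small $t>0$, while that of $X^-$ is negative. The two laws therefore differ. ∎

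### 7.3 A bounded weak solution

The construction is an iteration in the spirit of convex integration. A different nonuniqueness example, at lower regularity, appears in [KP].

For a continuous process write $\|Y\|=\|\sup_{t\le T}|Y_t|\|_{L^2(\Omega)}$. Write $\int f$ for the process $\int_0^\cdot f_r\,dr$. We construct divergence-free fields
$$b^{(k)}(x)=M_k(\sin\lambda_kx_2,\dots,\sin\lambda_kx_d,\sin\lambda_kx_1)$$
and continuous adapted processes $Y^k$ starting at $0$, beginning with $Y^0=0$. Put
$$R^k=Y^k-\sqrt2W-\sum_{j\le k}\int b^{(j)}(Y^k),\qquad L_k=1+T\sum_{j\le k}M_j\lambda_j.$$

Suppose that step $k-1$ is complete. Choose a bounded progressive process $f$ with $\|R^{k-1}-\int f\|\le2^{-k}$. A truncated backward difference quotient of $R^{k-1}$ has this property. Take $M_k\ge1+\|f\|_\infty$. Then choose a power of two $\lambda_k$, larger than the previous ones, with
$$\lambda_k\ge M_k^k,\qquad2\pi\sqrt d/\lambda_k\le2^{-k}/L_{k-1}.$$

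Define a progressive process $V$ with values in $[0,2\pi/\lambda_k)^d$ by
$$V_{i+1}=\lambda_k^{-1}\arcsin(f_i/M_k)-Y^{k-1}_{i+1}\pmod{2\pi/\lambda_k},$$
with coordinate indices taken cyclically. Then $b^{(k)}(Y^{k-1}+V)=f$. Set
$$Y^k_t=Y^{k-1}_t+\delta^{-1}\int_{(t-\delta)^+}^tV_r\,dr.$$
By Lebesgue differentiation and bounded convergence, we can choose $\delta>0$ so that $\|\int(b^{(k)}(Y^k)-f)\|\le2^{-k}$. Also $|Y^k-Y^{k-1}|\le2^{-k}/L_{k-1}$, and $b^{(j)}$ has Lipschitz constant $M_j\lambda_j$. Therefore $\|R^k\|\le3\cdot2^{-k}$.

The processes $Y^k$ converge uniformly to a continuous adapted process $X$, with $|X-Y^k|\le2^{-k}/L_k$. In particular $|X|\le1$. The estimates above give
$$\Big\|X-\sqrt2W-\sum_{j\le k}\int b^{(j)}(X)\Big\|\le4\cdot2^{-k},\qquad\Big\|\int b^{(k)}(X)\Big\|\le\|R^{k-1}\|+3\cdot2^{-k}.$$
Hence $X-\sqrt2W=\sum_k\int b^{(k)}(X)$, and this series converges absolutely in $\|\cdot\|$.

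Let $b=\sum_kb^{(k)}$. Since $M_k\le\lambda_k^{1/k}$, this field belongs to $\mathbf C^{-\delta}$ for every $\delta>0$. Because $\phi$ is even,
$$(b*\phi_n)_i=\sum_k\theta_{i,k,n}\,b^{(k)}_i,\qquad\theta_{i,k,n}=\int\phi(y)\cos(\lambda_ky_{i+1}/n)\,dy.$$
For each $n$ this series converges uniformly, since $\hat\phi$ decays rapidly. We have $|\theta_{i,k,n}|\le1$, and $\theta_{i,k,n}\to1$ as $n\to\infty$. Dominated convergence for series gives (1.2) in $L^2$. So $X$ is a weak solution that never leaves the closed unit ball. ∎
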